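\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{Pr}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{The Maximum Load of Repeated Balls-into-Bins\\ for Any Number of Balls and Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{repeated balls-into-bins} process, $m$ balls occupy $n$ bins, and in every round each non-empty bin sends one ball to a uniformly random bin. Los and Sauerwald showed that for $n\le m\le \mathrm{poly}(n)$ the maximum load over a suitable polynomially long window is $\Theta(m/n\cdot\log n)$. Let $M$ be the largest load in a window of $T$ rounds that opens after $O(m+m^2/n)$ rounds, starting from any configuration. Our results are as follows.
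\begin{itemize}
\item For \emph{every} $m$ and \emph{every} $T$, one explicit formula gives $M$ up to a factor $1+o(1)$ and rounding. This answers the questions of Los and Sauerwald on super-polynomial $m$ and on $m<n$, and it covers exponentially long windows.
\item For every $m=\Omega(n)$ and all windows up to a stretched exponential length, we find the limiting distribution of $M$. In these windows the maximum load is also $\Omega(m/n\cdot\log n)$ in every round, and not just once.
\item For every $m=\Omega(n)$, such a load appears within $O((m/n)^2\log n)$ rounds from any start, and this is optimal. The previous bound was $O((m/n)^2\log^4 n)$, for polynomial $m$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Balls-into-bins processes model the assignment of $m$ tasks to $n$ servers, and they are usually judged by their maximum load. When each ball is thrown once, this quantity is well understood. Its leading constant is known for uniform placement~\cite{RS98}, and two choices per ball reduce its distance from the average to $\log_2\log n+O(1)$ for any number of balls~\cite{ABKU99,BCSV06}.

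This paper concerns the \emph{repeated balls-into-bins (RBB)} process of Becchetti, Clementi, Natale, Pasquale and Posta~\cite{BCNPP19}, where the balls never stop moving: in each round, every non-empty bin passes one ball to a random bin. For $m=n$, they proved that the maximum load falls to $O(\log n)$ within $O(n)$ rounds and stays there for polynomially many rounds.

The strongest previous bounds are due to Los and Sauerwald~\cite{LS23}, and hold with high probability for $n\le m\le\mathrm{poly}(n)$. After $O(m^2/n)$ rounds, the maximum load is $O(m/n\cdot\log n)$ for $m^2$ consecutive rounds. Conversely, it is at least $0.008\cdot m/n\cdot\log n$ at least once in any $\Theta((m/n)^2\log^4n)$ rounds. They left open the stabilization for $m=n^{\omega(1)}$ and tight bounds for $m<n$.

\textbf{Our Results.} We remove the restrictions on $m$ and on the length of the window, and find the leading constant. Put $\rho:=m/n$ and $\sigma:=\lceil\rho\rceil^2$. For $r>0$, define $\lambda(r)$ and $\theta(r)>0$ by
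\begin{equation}\label{eq:def}
\lambda(r):=1+r-\sqrt{1+r^2},\qquad \lambda(r)\,(e^{\theta(r)}-1)=\theta(r).
\end{equation}
Then $\theta(r)\sim1/r$ as $r\to\infty$, and $\theta(r)\sim\log(1/r)$ as $r\to0$. Fix any initial configuration, any $t_0\ge13m(1+\rho)$ and any $T\ge0$, and let $M$ be the largest load of a bin in the rounds $t_0,\dots,t_0+T$. Define
\begin{equation}\label{eq:Lambda}
\ell:=\log\big(n(1+T/\sigma)\big),\quad I(L):=\int_0^L\theta\Big(\frac{m-v}{n}\Big)dv,\quad \Lambda:=\max\{L\in[0,m]:I(L)\le\ell\}.
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that for every fixed $\eps>0$, with probability $1-o(1)$,
\[
\lfloor(1-\eps)\Lambda\rfloor\le M\le(1+\eps)\Lambda,
\]
with no assumption on $m$ or $T$. The formula simplifies in three regimes:
\[
\Lambda\sim\begin{cases}
\min\{m,\ \ell/\log(n/m)\}&\text{if }m=o(n),\\
\ell/\theta(\rho)&\text{if }m=\Omega(n)\text{ and }\ell=o(n),\\
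m\,(1-e^{-\ell/n})&\text{if }m=\omega(n).
\end{cases}
\]
For example, the maximum load in a single round is about $1.011\log n$ for $m=n$, and $(1+o(1))\frac mn\log n$ for every $m=\omega(n)$, however large. Over the $m^2$ rounds considered in~\cite{LS23} it is asymptotically three times as large.

For $m=\Omega(n)$ and $\ell\le n^{1/200}$, which includes all polynomial windows, we also determine the distribution (Theorem~\ref{thm:law}):
\[
\P[M<L]=\exp\big(-n\,\Gamma\,e^{-\theta(\rho)L}\big)+o(1),
\]
with an explicit factor $\Gamma=\Theta(1+T/\sigma)$. In the same range, the maximum load is at least $(\log n-\log\ell-O(1))/\theta(\rho)$ in all rounds of the window simultaneously (Theorem~\ref{thm:always}). Finally, the worst-case time until a load of $(1-\eps)\log n/\theta(\rho)$ first appears is $\Theta(\rho^2\log n)$ (Proposition~\ref{pro:wait}).

\textbf{Intuition and Techniques.} A single bin resembles a queue that serves one ball per round and receives a Poisson number of balls. Its mean length is $r$ when the arrival rate is $\lambda(r)$, and its tail then decays at rate $\theta(r)$. A bin that holds $v$ balls leaves density $(m-v)/n$ to the others, so its next ball costs $\theta((m-v)/n)$ in the exponent. Summing these costs gives $I(L)$. The window offers about $e^\ell$ attempts, which explains~\eqref{eq:Lambda}.

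To prove this we must control the number of re-allocations with errors that do not grow with $m$. For $m\gg n^2$ most rounds have no empty bin at all, so counting empty bins round by round does not help. Instead we compare the cumulative number of re-allocations with straight lines. At the first crossing of a line, every bin dominates, or is dominated by, one of $n$ independent queues. If the total load of these queues is incompatible with the number of balls, no crossing can occur. This argument can ignore the samples of one chosen bin, so it remains valid while that bin makes an exponentially unlikely climb. For the limit law, we sharpen it by coupling with a process that has slightly more or fewer balls and starts close to equilibrium.

\textbf{Further Related Work.} Cancrini and Posta~\cite{CP19} proved propagation of chaos over bounded time intervals, and identified the queue above (the M/D/1 queue) and the rate $\lambda(r)$. In~\cite{CP20} they bounded the mixing time for constant $m/n$. Exponential potentials are applied to the RBB process in~\cite{CP20,LS23}. Extremes of one queue are classical~\cite{I72}, but we need a version that is uniform in the arrival rate. Jelenkovi\'c and Mom\v{c}ilovi\'c~\cite{JM25} study the longest queue in the steady state of closed networks with exponential service times. Those networks have a product-form stationary distribution, which the RBB process lacks. We use the standard representation of a queue by Lindley and Loynes~\cite{L62}, and the standard coupling in which discrepancies of opposite sign cancel, as in~\cite{MP95}.

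\textbf{Organization.} Section~\ref{sec:not} sets up the notation, and Section~\ref{sec:barrier} develops the comparison with lines. For $m=\Omega(n)$, Section~\ref{sec:short} proves the limit law and Section~\ref{sec:long} treats long windows and the waiting time. Section~\ref{sec:sparse} treats $m=o(n)$ and assembles the main theorem. Section~\ref{sec:concl} lists what remains open. Facts about Poisson processes and single queues are proved in Appendix~\ref{app}.

\section{Notation and Definitions}\label{sec:not}

We write $x^t$ for the load vector after $t$ rounds, $\kappa^t$ for its number of non-empty bins, and $N^t:=\kappa^0+\dots+\kappa^{t-1}$ for the number of re-allocations so far. Logarithms are natural.

\begin{framed}
\noindent\underline{RBB process.} In round $t+1$, each of the $\kappa^t$ non-empty bins gives up one ball. These balls then go to independent, uniformly random bins of $[n]$.
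\end{framed}

Let $A_i(s,t)$ be the number of balls that bin $i$ receives in rounds $s+1,\dots,t$. Iterating $x_i^{t}=(x_i^{t-1}-1)^++A_i(t-1,t)$ gives, for $s<t$,
\begin{equation}\label{eq:lindley}
x_i^t=\max\Big\{x_i^s+A_i(s,t)-(t-s),\ \max_{s\le u<t}\big(A_i(u,t)-(t-u)+1\big)\Big\}.
\end{equation}
If $x_i^s=0$, the first term can be dropped.

\textbf{Asymptotics.} We let $n\to\infty$, and $m,T,t_0,x^0$ may depend on $n$ in any way. Outside Section~\ref{sec:sparse} we assume $\rho\ge\rho_0$ for a constant $\rho_0>0$. Implicit constants may depend on $\rho_0$ and on a fixed $\eps\in(0,1)$, but never on $m$. We write $a\asymp b$ for $a=\Theta(b)$. Thus $\sigma\asymp\rho^2$, and for $r\asymp\rho$,
\begin{equation}\label{eq:orders}
1-\lambda(r)\asymp\theta(r)\asymp\lambda(r)e^{\theta(r)}-1\asymp\rho^{-1},\qquad \lambda'(r)\asymp-\theta'(r)\asymp\rho^{-2}.
\end{equation}
This holds because $1-\lambda(r)=1/(r+\sqrt{1+r^2})$ and $z/(e^z-1)$ has a negative derivative on $[0,\infty)$.

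We use an integer parameter $h$ with $\log^6n\le h\le n^{1/100}$. An event holds \emph{with overwhelming probability (w.o.p.)} if it fails with probability $e^{-\Omega(h)}$. This is preserved by intersecting $\mathrm{poly}(n)$ events. We set
\[
\delta:=n^{-1/3},\quad B:=2\sigma\lceil\log^2n\rceil,\quad H:=\rho h^2,\quad Q:=\sigma h^3,\quad \chi:=\frac1{2+12\rho},\quad t_*:=\lceil m/\chi\rceil .
\]

\textbf{Schedules.} Let $\Pi_1,\dots,\Pi_n$ be independent Poisson processes of rate one on $\mathbb R$. Let $\Pi_i(p,q]$ count the points in $(p,q]$, and put $\Pi_V:=\sum_{i\in V}\Pi_i$. A \emph{schedule} is a non-decreasing sequence $(\nu^t)$. It \emph{drives} a system of bins if each non-empty bin loses one ball per round and $A_i(s,t)=\Pi_i(\nu^s,\nu^t]$.

The labels of the successive points of $\Pi_{[n]}$ are independent and uniform. Hence the RBB process is the system driven by the schedule in which $\nu^0=0$ and $\nu^t$ is the $N^t$-th positive point of $\Pi_{[n]}$. By the strong Markov property, we may \emph{restart} this construction with fresh Poisson processes at any stopping time.

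By Lemma~\ref{lem:reg}, for each fixed $V$, w.o.p.\ $\Pi_V$ is \emph{regular}: for all $-n^4\sigma\le p\le q\le n^4\sigma$,
\begin{equation}\label{eq:reg}
\big|\Pi_V(p,q]-|V|(q-p)\big|=O\Big(\sqrt{h|V|(q-p+\sigma/n)}+h\Big).
\end{equation}
The right-hand side is at most $\delta m$ if $q-p\le n^{1/4}\sigma$. For $|V|=1$ it is at most $\chi(q-p)+O(\rho h)$, by the AM--GM inequality.

\textbf{Queues.} Given $r\asymp\rho$, write $\mu:=\lambda(r)$. A \emph{line} is a schedule $p^t=p^0+\mu t$. A bin driven by a line is a \emph{queue of rate $\mu$}. Define
\[
W_i^k(p):=\max_{1\le j\le k}\big(\Pi_i(p-\mu j,p]-j+1\big),\qquad W_i(p):=W_i^\infty(p).
\]
By~\eqref{eq:lindley}, $W_i^k(p^t)$ is the load of a queue that was empty $k$ rounds earlier. The processes $(W_i(p^t))_t$ are independent stationary queues.

\section{Bounding the Number of Re-Allocations for \texorpdfstring{$m=\Omega(n)$}{m = Omega(n)}}\label{sec:barrier}

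In this section we show that the schedule of the RBB process cannot cross certain lines, and deduce a first bound on the loads. All statements hold for every admissible $h$.

\subsection{The Total Load of Independent Queues}

The next lemma covers $n^3\sigma$ positions. This may be super-polynomial in $n$, so a direct union bound is not enough.

\begin{lem}\label{lem:total}
Fix $r\asymp\rho$, $b\in\mathbb R$ and $V\subseteq[n]$ with $|V|\ge n-1$. W.o.p., every $p\in b+\mu\mathbb Z$ with $|p|\le n^3\sigma$ satisfies
\[
nr-\delta m\le\sum_{i\in V}W_i^B(p)\le\sum_{i\in V}W_i(p)\le nr+\delta m.
\]
\end{lem}
\begin{proof}
Fix $p$ and $k\in\{B/2,\infty\}$. By Lemma~\ref{lem:basic} and Cauchy--Schwarz, the $W_i^k(p)$ have mean $r-O(\rho/n)$. They are independent and have exponential tails on the scale $O(\rho)$. By Bernstein's inequality their sum is within $\delta m/2$ of $nr$, except with probability $e^{-\Omega(n^{1/3})}$. Call every $\lceil\sigma/n\rceil$-th point of $b+\mu\mathbb Z$ a checkpoint. W.o.p.\ this estimate holds at all $O(n^4)$ checkpoints in $[-2n^3\sigma,2n^3\sigma]$, and $\Pi_V$ is regular.

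Any other $p$ lies between checkpoints $p'=p-\mu a'$ and $p''=p+\mu a''$ with $a',a''<\sigma/n$. By definition,
\[
W_i^B(p)\ge W_i^{B/2}(p')+\Pi_i(p',p]-a',\qquad W_i(p'')\ge W_i(p)+\Pi_i(p,p'']-a''.
\]
By~\eqref{eq:reg}, the sum over $V$ of either correction term is at least $-(1-\mu)\sigma-O(\sqrt{h\sigma}+h)=-O(\rho h)$. Since $\rho h=o(\delta m)$, the claim follows.
\end{proof}

\subsection{Lines as Barriers}

The following deterministic statement is the core of the paper.

\begin{lem}\label{lem:barrier}
Assume the conclusion of Lemma~\ref{lem:total}. Let $(x^u)_{u\ge s}$ be driven by any schedule $\nu$, let $(p^u)$ be a line in $b+\mu\mathbb Z$, and let $t>s$ with $|p^t|\le n^3\sigma$.
\begin{enumerate}
\item[(a)] If $t\ge s+B$, $\nu^u\le p^u$ for $t-B\le u<t$, and $\sum_{i\in V}x_i^t<nr-\delta m$, then $\nu^t<p^t$.
\item[(b)] If $\nu^u\ge p^u$ for $s\le u<t$, $x_i^s\le\Pi_i(p^s,\nu^s]$ for all $i\in V$, and $\sum_{i\in V}x_i^t>nr+\delta m$, then $\nu^t>p^t$.
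\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\nu^t\ge p^t$, then $(\nu^u,\nu^t]\supseteq(p^u,p^t]$ for $t-B\le u<t$. So $x_i^t\ge W_i^B(p^t)$ by~\eqref{eq:lindley}. Summing over $V$ gives a contradiction.

(b) If $\nu^t\le p^t$, then $(\nu^u,\nu^t]\subseteq(p^u,p^t]$ for $s\le u<t$, and $x_i^s+\Pi_i(\nu^s,\nu^t]\le\Pi_i(p^s,p^t]$. So $x_i^t\le W_i(p^t)$ for $i\in V$ by~\eqref{eq:lindley}, which is again a contradiction.
\end{proof}

Part (a) gives an upper bound on the schedule that does not depend on the points of bin~$1$.

\begin{lem}\label{lem:speed}
Fix $r\asymp\rho$. There is an event determined by $\Pi_2,\dots,\Pi_n$ that holds w.o.p., and on which every RBB process with at most $2m$ balls has the following property. If $0\le s\le t\le n^2\sigma$ and $\sum_{i\ge2}x_i^u<nr-\delta m$ for all $u\in[s,t]$, then
\[
\nu^t-\nu^s\le\lambda(r)(t-s)+\rho\log^3n.
\]
\end{lem}
\begin{proof}
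Let $V:=\{2,\dots,n\}$. The event is that $\Pi_V$ is regular and Lemma~\ref{lem:total} holds with $b=0$. The bins in $V$ hold at most $2m$ balls and lose at most $n-1$ per round, so $\Pi_V(\nu^s,\nu^u]\le(n-1)(u-s)+2m$. By regularity,
\[
\nu^u-\nu^s\le u-s+4\rho\qquad\text{for }0\le u-s\le B.
\]
Applied successively from $s=0$, this also shows $\nu^u=O(n^2\sigma)$ for $u\le n^2\sigma$, so all positions are in range.

Take a line in $\mu\mathbb Z$ with $p^s-\nu^s\in(\rho\log^3n-1,\rho\log^3n]$. Since $(1-\mu)B=O(\rho\log^2n)$, we have $\nu^u\le p^u$ for $s\le u\le s+B$. By Lemma~\ref{lem:barrier}(a) and induction, this extends to all $u\le t$.
\end{proof}

\subsection{A First Bound on the Loads}

\begin{lem}\label{lem:crude}
There is an event determined by $\Pi_2,\dots,\Pi_n$ that holds w.o.p., and on which every RBB process with at most $2m$ balls satisfies, for all $i\ge2$ and $t\le n^2\sigma-Q$:
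\begin{enumerate}
\item[(a)] $x_i^t\le(x_i^0-\chi t)^++H$;
\item[(b)] if $x_i^t\le2H$, then bin $i$ is empty at some time in $[t,t+Q]$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:speed} with $r=3\rho$, for which $\lambda(r)\le1-2\chi$. Assume also that $\Pi_2,\dots,\Pi_n$ are regular. Then for $s\le t\le n^2\sigma$,
\[
A_i(s,t)\le(1+\chi)\big((1-2\chi)(t-s)+\rho\log^3n\big)+O(\rho h)\le(1-\chi)(t-s)+O(\rho h).
\]
Now (a) follows from~\eqref{eq:lindley}. If (b) failed, we would have $x_i^{t+Q}\le2H-\chi Q+O(\rho h)<0$.
\end{proof}

By symmetry, (a) and (b) hold w.o.p.\ for bin $1$ too. Restarting at time $t-t_*$ shows that, with $m$ balls,
\begin{equation}\label{eq:burn}
\text{for each }t\ge t_*,\text{ w.o.p. }\max_ix_i^t\le H.
\end{equation}

\section{Limit Law for the Maximum Load for \texorpdfstring{$\ell\le n^{1/200}$}{short windows}}\label{sec:short}

In this section we bound the RBB process from both sides by independent stationary queues, throughout the window. We take $h:=\lfloor n^{1/100}\rfloor$ and $\eta:=n^{-1/8}$, and abbreviate $\lambda:=\lambda(\rho)$ and $\theta:=\theta(\rho)$.

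\subsection{The Number of Re-Allocations in Equilibrium}

The additive error in Lemma~\ref{lem:speed} exceeds the fluctuations of the maximum load, which are of order $\rho$. We first reduce this error for one particular start.

\begin{lem}\label{lem:nice}
Let $r\in[\rho/2,3\rho/2]$, and let $z$ be the RBB process started from $z_i^0:=W_i^B(0)$, $i\in[n]$. W.o.p., $|\sum_iz_i^0-nr|\le\delta m$, $\max_iz_i^0\le H$, and $|N_z^t-\mu nt|\le\eta m$ for all $t\le n^{1/5}\sigma$.
\end{lem}
\begin{proof}
The vector $z^0$ depends only on the negative half-line, so it is independent of the later samples. The first two claims follow from Lemmas~\ref{lem:total} and~\ref{lem:basic}.

Extend the schedule by $\nu^u:=\mu u$ for $-B\le u\le0$. Then $z$ is the system driven by $\nu$ that is empty at time $-B$. Let $r_\pm:=r\pm3\delta\rho$ and $p_\pm^u:=-\mu B+\lambda(r_\pm)(u+B)$. We have $p_-^u\le\nu^u\le p_+^u$ for $-B\le u\le0$. The number of balls lies strictly between $nr_-+\delta m$ and $nr_+-\delta m$. By Lemma~\ref{lem:barrier} with $V=[n]$ and $s=-B$, w.o.p.\ the schedule stays between the two lines up to time $n^{1/5}\sigma$. Hence $|\nu^t-\mu t|=O(\delta n^{1/5}\rho)=o(\eta\rho)$ by~\eqref{eq:orders}. Regularity turns this into the bound on $N_z^t=\Pi_{[n]}(0,\nu^t]$.
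\end{proof}

Next we show that a small surplus of balls outweighs the choice of the start. Let $t_1:=\lceil2h^3/\eta\rceil Q$, and note that $t_1=o(n^{1/5}\sigma)$.

\begin{lem}\label{lem:couple}
Let $x^0,z^0$ have maximum load at most $H$, with $\sum_ix_i^0+\eta m\le\sum_iz_i^0\le2m$. The two RBB processes can be coupled so that w.o.p.\ $\sum_{t=t_1}^{t_1+\sigma}(\kappa_x^t-\kappa_z^t)^+\le\rho$.
\end{lem}
\begin{proof}
In each round every bin draws one destination, which both processes use. Let $D^t:=\sum_i(x_i^t-z_i^t)^+$. Let $J^t$ count the bins with $z_i^t=0<x_i^t$, so that $J^t\ge(\kappa_x^t-\kappa_z^t)^+$. We execute round $t+1$ in three steps.
\begin{enumerate}
\item Remove the departing balls. This lowers $D$ by exactly $J^t$.
\item Place all departing balls of $z$, and those of $x$ that come from bins non-empty in both processes. This lowers $D$ by some $\tilde J^t\ge0$.
\item Place the other $J^t$ balls of $x$ one at a time. Each raises $D$ by one, unless it lands in a bin where $z$ currently has the larger load.
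\end{enumerate}
No term of $D$ increases in steps 1 and 2. Let $\mathcal A^t$ be the event that $\max_iz_i^u\le2H$ for all $u\le t$. The event $\mathcal A^{t+1}$ is decided by the end of step 2. During step 3, $z$ has at least $\eta m$ more balls than $x$. So on $\mathcal A^{t+1}$ it has the larger load in at least $\eta m/(2H)=qn$ bins, where $q:=\eta/(2h^2)$. Therefore $d^t:=\E[D^t\mathbf 1_{\mathcal A^t}]$ satisfies
\begin{equation}\label{eq:dt}
d^{t+1}\le d^t-q\,\E\big[(J^t+\tilde J^t)\mathbf 1_{\mathcal A^{t+1}}\big].
\end{equation}

By Lemma~\ref{lem:crude}, w.o.p.\ $\mathcal A^{t_1+\sigma+1}$ holds and each bin of $x$ is empty at some time in every interval $[t,t+Q]\subseteq[0,t_1]$. Then each term of $D$ vanishes at some time in that interval, so $\sum_{u=t}^{t+Q-1}(J^u+\tilde J^u)\ge D^t$. As $D^t\le2m$, summing~\eqref{eq:dt} gives
\[
d^{t+Q}\le(1-q)d^t+q\,me^{-\Omega(h)}.
\]
Since $t_1/Q\ge h/q$, we obtain $d^{t_1}\le me^{-\Omega(h)}$. Summing~\eqref{eq:dt} from $t_1$ onwards yields $\E[\mathbf 1_{\mathcal A^{t_1+\sigma+1}}\sum_{t=t_1}^{t_1+\sigma}J^t]\le d^{t_1}/q\le\rho e^{-\Omega(h)}$. Markov's inequality finishes the proof.
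\end{proof}

\begin{lem}\label{lem:flat}
For any start and each $s\ge t_*+t_1$, w.o.p.\ $|N^{s+t}-N^s-\lambda nt|=O(\eta m)$ for all $0\le t\le\sigma$.
\end{lem}
\begin{proof}
By~\eqref{eq:burn}, w.o.p.\ all loads are at most $H$ at time $s-t_1$. At this time, start the process $z$ of Lemma~\ref{lem:nice} with $r=(1+2\eta)\rho$ from an independent initial state, and couple it with $x$ by Lemma~\ref{lem:couple}. W.o.p.,
\[
N^{s+t}-N^s\le\lambda(r)nt+2\eta m+\rho=\lambda nt+O(\eta m),
\]
where we used~\eqref{eq:orders}. For the lower bound take $r=(1-2\eta)\rho$, and exchange the roles of $x$ and $z$ in Lemma~\ref{lem:couple}.
\end{proof}

\subsection{Coupling with Independent Queues}

\begin{lem}\label{lem:sandwich}
Let $\ell\le n^{1/200}$, $t_0\ge13m(1+\rho)$, $\mu_\pm:=\lambda\pm n^{-1/17}/\rho$ and $d:=\lfloor\rho n^{-1/50}\rfloor$. The RBB process can be coupled with two systems $y_+$ and $y_-$, each consisting of $n$ independent stationary queues of rate $\mu_\pm$, such that w.o.p.
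\[
y_{-,i}^t-d\le x_i^t\le y_{+,i}^t+d\qquad\text{for all }i\in[n]\text{ and }t\in[t_0,t_0+T].
\]
\end{lem}
\begin{proof}
Start $y_\pm$ in stationarity at time $t_0-Q$, which is at least $t_*+t_1$. From then on, cut time into segments of $g:=\lceil\sigma n^{-1/16}\rceil$ rounds, and restart the Poisson processes at the beginning of each segment. Within a segment, $x$ follows its own schedule $\nu^t$, and $y_\pm$ follows $\mu_\pm t$. At most $e^\ell=e^{o(h)}$ segments are needed. So by Lemma~\ref{lem:flat} and a union bound, w.o.p.\ in every segment $\Pi_{[n]}$ and all $\Pi_i$ are regular and
\[
|\nu^t-\lambda t|=O(\eta\rho)\qquad(0\le t\le g).
\]
Since $1/16+1/17<1/8$, this gives $\mu_-g\le\nu^g\le\mu_+g$. Hence over a complete segment, each bin receives at least as many balls in $x$ as in $y_-$, and at most as many as in $y_+$.

We claim that over an arbitrary interval of rounds these two inequalities hold up to an additive $d$. If $g=1$, the interval consists of complete segments. Otherwise $\rho\ge n^{1/32}/2$ and $g\le2\sigma n^{-1/16}$, so $|\nu^t-\mu_\pm t|=O(\rho n^{-0.12})$ for $t\le g$. The interval meets at most two segments partially. The error is therefore at most the number of points of bin $i$ in four intervals of length $O(\rho n^{-0.12})$. By~\eqref{eq:reg} this is $O(\rho n^{-0.12}+h)=o(\rho n^{-1/50})$, which proves the claim.

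W.o.p.\ every bin of $x$ is empty at some time in $[t_0-Q,t_0]$, by~\eqref{eq:burn} and Lemma~\ref{lem:crude}(b). The same holds for $y_-$: w.o.p.\ each of its queues starts with at most $H$ balls, and receives $Q-\Omega(\rho h^3)$ balls in these $Q$ rounds. Apply~\eqref{eq:lindley} from such a time, where its first term can be dropped. The claim then gives both inequalities.
\end{proof}

\subsection{Completing the Proof of the Limit Law}

For a rate $\mu=\lambda(r)$ with exponent $\vartheta=\theta(r)$, define
\begin{equation}\label{eq:Gamma}
\Gamma(\mu):=\frac{1-\mu}{\mu e^{\vartheta}-1}\Big(e^\vartheta+(e^\vartheta-1)\sum_{k=1}^T\beta_k\Big),\qquad \beta_k:=\E\Big[\Big(1-\frac{\Poi(\mu k)}{k}\Big)^+\Big].
\end{equation}

\begin{thm}[Limit law]\label{thm:law}
Let $m=\Omega(n)$, $\ell\le n^{1/200}$ and $t_0\ge13m(1+\rho)$. From any start,
\[
\sup_{L\in\mathbb Z}\Big|\P[M<L]-\exp\big(-n\,\Gamma(\lambda)\,e^{-\theta L}\big)\Big|\to0,
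\]
where $n\Gamma(\lambda)\asymp e^\ell$. Moreover, $\P[\,|M-\ell/\theta|>\eps\ell/\theta\,]=O(n^{-\eps})$ for each fixed $\eps\in(0,1)$.
\end{thm}
\begin{proof}
Let $p_\pm$ be the probability that a given queue of $y_\pm$ reaches $L\mp d$ in the window. By Lemma~\ref{lem:sandwich},
\[
(1-p_+)^n-e^{-\Omega(h)}\le\P[M<L]\le(1-p_-)^n+e^{-\Omega(h)}.
\]
Suppose that $\ell-\frac12\log n\le\theta L\le3\ell$. The exponents of the rates $\mu_\pm$ are $\theta_\pm=(1+O(n^{-1/17}))\theta$, and $\theta d=o(1)$. So $\theta_\pm(L\mp d)=\theta L+o(1)$. Lemma~\ref{lem:window} now gives $n\Gamma(\lambda)\asymp e^\ell$ and $p_\pm=(1+o(1))\Gamma(\lambda)e^{-\theta L}=O(n^{-1/2})$. Hence
\[
\P[M<L]=\exp\big(-(1+o(1))\,n\Gamma(\lambda)e^{-\theta L}\big)\pm e^{-\Omega(h)}.
\]
The right-hand side tends to $0$ and $1$ at the two ends of this range, so monotonicity covers all other $L$. For the last claim, take $\theta L=(1+\eps)\ell+O(1)$ and $\theta L=\ell-\frac\eps4\log n+O(1)$.
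\end{proof}

The same coupling gives a lower bound that holds in all rounds at once.

\begin{thm}[Lower bound in every round]\label{thm:always}
Under the assumptions of Theorem~\ref{thm:law}, there is a constant $C$ such that, with probability at least $1-1/n$,
\[
\max_ix_i^t\ge(\log n-\log\ell-C)/\theta\qquad\text{for all }t\in[t_0,t_0+T].
\]
\end{thm}
\begin{proof}
Call this bound $L$, and cover the window by at most $e^\ell/n$ blocks of $\sigma$ rounds. By Kolmogorov's inequality, there is a constant $C'$ such that a queue of $y_-$ falls by at most $C'\rho$ during a block with probability at least $1/2$. By Lemma~\ref{lem:tail}, it starts the block above $L+d+C'\rho$ with probability $\Omega(e^{-\theta L})=\Omega(e^C\ell/n)$. So for large $C$, each of the $n$ independent queues stays above $L+d$ throughout the block with probability at least $2\ell/n$. A block has no such queue with probability at most $e^{-2\ell}$. Conclude by a union bound and Lemma~\ref{lem:sandwich}.
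\end{proof}

\section{Bounds on the Maximum Load in Long Windows and Waiting Time}\label{sec:long}

In a very long window, one bin can collect a constant fraction of all balls, and this slows down its own growth. We now take that effect into account. Throughout this section $h:=\lceil\log^6n\rceil$.

\subsection{Upper Bounding the Maximum Load}

We use an exponential potential whose smoothing parameter depends on the load. Define
\[
r(v):=\max\{(m-v)/n,\ \eps\rho\},\qquad f(v):=(1-\eps)\int_0^v\theta(r(w))\,dw.
\]
By~\eqref{eq:orders}, $f$ is convex, $f'\asymp1/\rho$, and $f'$ has Lipschitz constant $O(1/(n\rho^2))$.

\begin{lem}\label{lem:drift}
Let $S:=\sigma\lceil\log^4n\rceil$. From any start, $\E[e^{f(x_1^S)}]\le\frac12e^{f(x_1^0)}+e^{O(h)}$.
\end{lem}
\begin{proof}
Let $v:=x_1^0$ and $\Delta:=\rho h$. Let $Z$ be as in Lemma~\ref{lem:rise}, so that $x_1^t\le x_1^s+Z+1$ for $s\le t\le S$. For $\beta=O(1/\rho)$ we have
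\begin{equation}\label{eq:Z}
\E[e^{\beta Z}]\le e^{O(\log^4n)}.
\end{equation}
This proves the claim if $v\le\Delta$, so assume $v>\Delta$. Let $\mathcal E$ be the intersection of $\{Z\le\Delta/4\}$ with the event of Lemma~\ref{lem:speed} for $r:=r(v)+2\delta\rho$. By~\eqref{eq:Z} and that lemma, $\mathcal E$ holds w.o.p. We show that each of three cases contributes $o(1)$ to $\E[e^{f(x_1^S)-f(v)}]$.

\textbf{Case 1} [$\mathcal E$ fails]. By Cauchy--Schwarz and~\eqref{eq:Z}, the contribution is at most $e^{O(\log^4n)-\Omega(h)}$.

\textbf{Case 2} [$\mathcal E$ holds and $x_1^t\le v-\Delta$ for some $t\le S$]. Then $x_1^S\le v-\Delta/2$, and the contribution is $e^{-\Omega(h)}$.

\textbf{Case 3} [$\mathcal E$ holds and $x_1^t>v-\Delta$ for all $t\le S$]. The other bins always hold fewer than $m-v+\Delta\le nr-\delta m$ balls. So $\nu^S\le\mu S+b$, where $\mu=\lambda(r)$ and $b:=\rho\log^3n$. Bin $1$ is never empty, hence $x_1^S-v\le\Pi_1(0,\mu S+b]-S$. Also $|x_1^S-v|\le\Delta$, so with $\alpha:=f'(v)$ we have $f(x_1^S)-f(v)\le\alpha(x_1^S-v)+O(h^2/n)$. The contribution is therefore at most
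\[
2\,\E\big[e^{\alpha(\Pi_1(0,\mu S+b]-S)}\big]=2\exp\Big((e^\alpha-1)\Big(b-S\Big(\frac{\alpha}{e^\alpha-1}-\mu\Big)\Big)\Big).
\]
As $\alpha=(1-\eps)\theta(r(v))$, we have $\alpha/(e^\alpha-1)=\lambda(r(v))+\Omega(1/\rho)$, whereas $\mu=\lambda(r(v))+O(\delta/\rho)$. So the exponent is $-\Omega(\log^4n)$.
\end{proof}

\begin{lem}\label{lem:up}
If $\ell\ge n^{1/200}$ and $t_0\ge t_*$, then $\P[M>(1+\eps)\Lambda]=n^{-\omega(1)}$.
\end{lem}
\begin{proof}
Let $L:=(1+\eps)\Lambda$. We may assume $L<m$. Then $\Lambda\le(1-\eps/3)m$ and $I(\Lambda)=\ell$. Define $f$ with $\eps/3$ in place of $\eps$. Then $f(\Lambda)=(1-\eps/3)\ell$, and by convexity $f(L)\ge(1+\eps)f(\Lambda)\ge(1+\eps/3)\ell$.

By~\eqref{eq:burn} we may condition on $\max_ix_i^{t_0}\le H$. Iterating Lemma~\ref{lem:drift} gives $\E[e^{f(x_i^{t_0+kS})}]\le e^{O(h^2)}$ for all $i$ and $k$. By~\eqref{eq:Z} and Markov's inequality, a given bin reaches $L$ in a given block of $S$ rounds with probability at most $e^{O(h^2)-f(L)}$. There are at most $n(1+T/S)\le e^\ell$ such pairs, and $h^2=o(\ell)$.
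\end{proof}

\subsection{Lower Bounding the Maximum Load}

Here we use that the barriers do not depend on $\Pi_1$.

\begin{lem}\label{lem:low}
If $\ell\ge n^{1/200}$, then $\P[M<(1-\eps)\Lambda]=n^{-\omega(1)}$.
\end{lem}
\begin{proof}
Let $L:=(1-\eps)\Lambda$. Then $L\le(1-\eps)m$, and $I(L)\le(1-\eps)\ell$ by convexity. In particular $L/\rho=O(\ell)$. Let $K$ be a large constant, and put $v_k:=kL/K$.

A \emph{trial} first runs for $t_*$ rounds. With probability at least $1/2$, all loads are then at most $H$. It continues with stages $k=1,\dots,K$. Stage $k$ begins in a state with $x_1\ge v_{k-1}$ and $\max_{i\ge2}x_i\le kH$, where we restart the construction. Put
\[
r_k:=(m-v_k)/n-2\delta\rho,\qquad \mu:=\lambda(r_k),\qquad b:=2KH,
\]
and let $S=O(n\sigma)$ be given by Lemma~\ref{lem:tilt} with $g=L/K$. The stage ends when $x_1\ge v_k$, or after $S$ rounds. It succeeds if at that time $x_1\ge v_k$ and $\max_{i\ge2}x_i\le(k+1)H$.

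Let $\mathcal G$ be the event that Lemma~\ref{lem:crude} holds, that Lemma~\ref{lem:total} holds for $r_k$, the lattice $-b+\mu\mathbb Z$ and $V=\{2,\dots,n\}$, and that $\Pi_i(-b,0]\ge KH$ for all $i\ge2$. Then $\P[\mathcal G]\ge1/2$, and $\mathcal G$ is \emph{independent} of
\[
\mathcal H:=\{\Pi_1(0,\mu S-b]\ge S+L/K\}.
\]
On $\mathcal G\cap\mathcal H$ the stage succeeds. Indeed, the loads of the bins $i\ge2$ stay at most $(k+1)H$ by Lemma~\ref{lem:crude}(a). Suppose that $x_1^t<v_k$ for all $t\le S$. Then the other bins always hold more than $nr_k+\delta m$ balls, so Lemma~\ref{lem:barrier}(b) and induction give $\nu^S\ge\mu S-b$. Hence $x_1^S\ge v_{k-1}+\Pi_1(0,\mu S-b]-S\ge v_k$, a contradiction.

By Lemma~\ref{lem:tilt}, $\P[\mathcal H]\ge\exp(-\theta(r_k)L/K-o(\ell))$. By~\eqref{eq:orders},
\[
\sum_{k=1}^K\theta(r_k)\frac LK\le I(L)+O\Big(\frac L\rho\Big(\frac1K+\delta\Big)\Big)\le\Big(1-\frac{2\eps}3\Big)\ell
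\]
for large $K$. So whatever the past, a trial brings bin $1$ to load $L$ with probability at least $e^{-(1-\eps/2)\ell}$. It takes $O(n\sigma)$ rounds, so the window contains $\Omega(e^\ell/n^2)$ trials. They all fail with probability at most $\exp(-\Omega(e^{\eps\ell/2}/n^2))$.
\end{proof}

\subsection{Bounding the Waiting Time}

Like the lower bound of~\cite{LS23}, the next result needs no initial waiting period.

\begin{pro}\label{pro:wait}
Let $m=\Omega(n)$, fix $\eps\in(0,1/2]$, and put $L:=(1-\eps)\log n/\theta(\rho)$. There are constants $C,c>0$ such that the following hold. From any start, some bin reaches load $L$ within $C\sigma\log n$ rounds with probability at least $1-1/n$. If all initial loads are at most $\lceil\rho\rceil$, then with probability $1-o(1)$ no bin does so within $c\sigma\log n$ rounds.
\end{pro}
\begin{proof}
For the first claim we may assume $\max_ix_i^0<L$. Let $b_0$ be a large constant times $\rho\log n$. By a Chernoff bound, $\Pi_i(-b_0,0]\ge L$ for all $i$ with probability $1-n^{-2}$. Take $r:=(1-2\delta)\rho$ and $V=[n]$. W.o.p.\ Lemma~\ref{lem:barrier}(b) then gives $\nu^t\ge\mu t-b_0$ for all $t\le n^2\sigma$.

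Let $K$ be a large constant, and let $S=O(\sigma\log n)$ be given by Lemma~\ref{lem:tilt} with $g=L$ and $b=b_0/K$. In one of the first $K$ blocks of $S$ rounds, the schedule advances by at least $\mu S-b$. For each block, with first position $\nu^s$, the events $\{\Pi_i(\nu^s,\nu^s+\mu S-b]\ge S+L\}$ are independent over $i$. Each has probability at least $n^{-1+\eps/2}$ if $K$ is large. So, except with probability $Ke^{-n^{\eps/2}}$, one of them occurs in each of the $K$ blocks. Then some bin reaches load $L$.

For the second claim, apply Lemma~\ref{lem:rise} with $\beta=8\theta(\rho)$ and $S=\lfloor c\sigma\log n\rfloor$. A bin can reach $L$ only if its $Z$ is at least $L/2$, which has probability at most $4n^{-2+O(c)}$. Take $c$ small and apply a union bound.
\end{proof}

\section{The Maximum Load for Arbitrary \texorpdfstring{$m$}{m}}\label{sec:sparse}

\subsection{Bounds for \texorpdfstring{$m=o(n)$}{m = o(n)}}

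Let $\rho\to0$ and $a:=\log(1/\rho)$. Now $\sigma=1$ and $e^\ell=n(T+1)$. Since $\int_0^L\log\frac m{m-v}\,dv\le L$, we have $I(L)\sim aL$ uniformly for $0<L\le m$. Hence $\Lambda\sim\min\{m,\ell/a\}$. The upper bound below follows the potential argument of~\cite[Section 4.2]{LS23}.

\begin{lem}\label{lem:sparse}
If $m=o(n)$ and $t_0\ge3m$, then with probability $1-o(1)$,
\[
\lfloor(1-\eps)\min\{m,\ell/a\}\rfloor\le M\le(1+\eps)\ell/a.
\]
\end{lem}
\begin{proof}
Let $\Phi_i^t:=e^{ax_i^t}$. Suppose that, given the past, the balls of a round go to bin $i$ independently, each with probability at most $2/n$. Then
\begin{equation}\label{eq:phi}
\E[\Phi_i^{t+1}\mid\text{past}]\le(\rho\Phi_i^t+1)(1+2/m)^m\le e^2(\rho\Phi_i^t+1).
\end{equation}
Since $\Phi_i^0\le\rho^{-m}$ and $e^2\rho\le\sqrt\rho\le1/2$, we get $\E[\Phi_i^t]\le16$ for $t\ge2m$. So $\P[M\ge u]\le16e^{\ell-au}$ for all $u$, which gives the upper bound.

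Let $L$ be the claimed lower bound. We may assume $L\ge1$ and, passing to a subsequence, that $L$ is constant or tends to infinity. Put
\[
(j,w):=\big(1,\lceil(1-\eps)m\rceil\big)\ \text{ if $L$ is constant},\qquad (j,w):=\big(\lceil\eps L/4\rceil,\lfloor\eps jm/2\rfloor\big)\ \text{ otherwise},
\]
and $k:=L+j-1\le(1+\eps/4)L$. In both cases $k\le w\le jm$ and $w/k=\Omega(m)$.

A \emph{trial} consists of $j$ rounds. A bin is \emph{lucky} if it is chosen by at least $k$ of the next $w$ samples, counted from the start of the trial. If the trial uses all $w$ samples, a lucky bin ends it with load at least $k-(j-1)=L$. A bin is lucky with probability
\[
p\ge\Big(\frac w{kn}\Big)^k\Big(1-\frac1n\Big)^w\ge e^{-ak-O(L)}\ge e^{-(1-\eps/2)\ell}.
\]
The indicators of the lucky bins are negatively associated~\cite{DR98}. We will also use
\begin{equation}\label{eq:excess}
m-\kappa^t=\sum_i(x_i^t-1)^+,\qquad (x_i^t-1)^+\le\rho^2\Phi_i^t.
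\end{equation}
After passing to a further subsequence, one of two cases holds.

\textbf{Case 1} [$np\to\infty$]. Consider the trial that ends at $t_0$. It has a lucky bin with probability at least $1-(1-p)^n=1-o(1)$. By~\eqref{eq:excess}, $\E[m-\kappa^t]\le16\rho m$ in each of its rounds. So with probability $1-o(1)$ it uses at least $(1-\eps/2)jm$ samples, and hence at least $w$.

\textbf{Case 2} [$np=O(1)$]. Then $T+1=\Omega(pe^\ell)=\Omega(e^{\eps\ell/2})$ and $j\le\ell$. So the window contains $R:=\lfloor T/j\rfloor$ consecutive trials, and $npR\to\infty$. Call a trial \emph{good} if $\sum_i\Phi_i\le n/\sqrt\rho$ at its start. By Markov's inequality, at least half of the trials are good with probability at least $1-32\sqrt\rho$. Let $\mathcal S$ be the event that some load is at least $L$ during a given good trial. It suffices to show that $\P[\mathcal S]=\Omega(np)$, whatever the past.

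We first show that $\P[\mathcal S\mid\text{bin $1$ is lucky}]=1-o(1)$. If $L$ is constant, then~\eqref{eq:excess} gives $\kappa\ge(1-\sqrt\rho)m$ at the start, so all $w$ samples are used. Otherwise, condition on which samples equal $1$. The remaining samples are independent and uniform on $\{2,\dots,n\}$. So~\eqref{eq:phi} holds for $i\ge2$, and $\E[\sum_{i\ge2}\Phi_i^t]\le n/\sqrt\rho$ throughout the trial. Hence, with probability $1-o(1)$, the sum of $\sum_{i\ge2}(x_i^t-1)^+$ over the $j$ rounds is at most $\eps jm/2$. In that event, either bin $1$ reaches $L$, or $m-x_1^t\ge\eps m$ in every round and at least $\eps jm/2\ge w$ samples are used. Either way $\mathcal S$ occurs.

The same holds for every bin $i$. Let $Y$ be the number of lucky bins. By negative association, $\E[Y\mid i\text{ is lucky}]\le1+np=O(1)$. Markov's inequality now gives
\[
\P[\mathcal S]\ge\sum_{i=1}^np\cdot\E[\mathbf 1_{\mathcal S}/Y\mid i\text{ is lucky}]=\Omega(np).\qedhere
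\]
\end{proof}

\subsection{Completing the Proof of the Main Theorem}

\begin{thm}[Maximum load]\label{thm:main}
Fix $\eps\in(0,1)$. Let $m\ge1$, $T\ge0$, $t_0\ge13m(1+m/n)$ and the initial configuration be arbitrary functions of $n$, and let $\Lambda$ be given by~\eqref{eq:Lambda}. Then, as $n\to\infty$,
\[
\P\Big[\lfloor(1-\eps)\Lambda\rfloor\le\max_{t_0\le t\le t_0+T}\ \max_{i\in[n]}x_i^t\le(1+\eps)\Lambda\Big]\to1.
\]
If $m=\Omega(n)$, the failure probability is $O(n^{-\eps/2})$.
\end{thm}
\begin{proof}
Every subsequence has a further subsequence along which $\rho\to0$ or $\rho$ is bounded away from zero. In the first case, apply Lemma~\ref{lem:sparse} with $\eps/2$, together with $M\le m$. In the second case, if $\ell\le n^{1/200}$ then $\Lambda\sim\ell/\theta(\rho)$ by~\eqref{eq:orders}, and we apply Theorem~\ref{thm:law} with $\eps/2$. If $\ell>n^{1/200}$, we apply Lemmas~\ref{lem:up} and~\ref{lem:low}.
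\end{proof}

\section{Conclusions}\label{sec:concl}

We determined the maximum load of the RBB process to first order for every number of balls and every window length. For $m=\Omega(n)$ and $\ell\le n^{1/200}$, we also obtained its limiting distribution.

We have not determined the fluctuations in longer windows, or for $m=o(n)$. The exponent $1/200$ is not optimized. However, the limit law cannot hold in its present form for all $T$, because Theorem~\ref{thm:main} shows that $\ell/\theta(\rho)$ is off by a constant factor when $\ell=\Theta(n)$. An expansion of $I$ suggests that a correction is first needed at $\ell\approx\sqrt n$. It would be interesting to prove this, and to find the limit law beyond that point.

\appendix
\section{Tools}\label{app}

Throughout the appendix, $r\asymp\rho$, $\mu:=\lambda(r)$ and $\theta:=\theta(r)$.

\subsection{Auxiliary Probabilistic Inequalities}

\begin{lem}\label{lem:reg}
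For each fixed $V\subseteq[n]$, the estimate~\eqref{eq:reg} holds w.o.p.
\end{lem}
\begin{proof}
Cut the range into $O(n^5)$ cells of length $\sigma/n$. Bernstein's inequality for Poisson variables gives~\eqref{eq:reg} between two given cell boundaries, except with probability $2e^{-h}$. Its maximal form, obtained from Doob's inequality, does the same for all initial parts of a given cell at once. Apply a union bound and the triangle inequality.
\end{proof}

The next proof uses the idealized process of~\cite{LS23}, which throws $n$ balls in every round.

\begin{lem}\label{lem:rise}
For an RBB process and a bin $i$, let $Z:=\max_{0\le s\le t\le S}(A_i(s,t)-(t-s))$. Then $x_i^t\le x_i^s+Z+1$ for $s\le t\le S$, and $\E[e^{\beta Z}]\le4e^{O(\beta^2S)}$ for $0<\beta=O(1)$.
\end{lem}
\begin{proof}
The first claim follows from~\eqref{eq:lindley}. Add dummy samples so that each round has exactly $n$. Then $Z\le\max_{t\le S}R_t+\max_{t\le S}(-R_t)$, where $R$ is a random walk with steps $\mathrm{Bin}(n,1/n)-1$. Doob's $L^2$ inequality gives $\E[\max_te^{\pm2\beta R_t}]\le4\E[e^{\pm2\beta R_S}]\le4e^{O(\beta^2S)}$. Now apply Cauchy--Schwarz.
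\end{proof}

\begin{lem}\label{lem:tilt}
For all $g,b\ge0$ there is an integer $S=O(\rho(g+b+\rho))$ with $\mu S>b$ and
\[
\P[\Poi(\mu S-b)\ge S+g]\ge\exp\big(-\theta g-O(1+\sqrt{g/\rho}+b/\rho)\big).
\]
\end{lem}
\begin{proof}
Let $\gamma:=\mu e^\theta-1\asymp1/\rho$. Let $S$ be the least positive integer with $\gamma S\ge g+be^\theta+2w$, where $w:=\sqrt{Se^\theta}$. It has the stated size. With $u:=\mu S-b$, minimality gives $ue^\theta-(S+g+2w)\in[0,\gamma]$. By Chebyshev's inequality, $\Poi(ue^\theta)$ lies in $[S+g,S+g+4w+\gamma]$ with probability at least $3/4$. For $k$ in this interval,
\[
\frac{\P[\Poi(u)=k]}{\P[\Poi(ue^\theta)=k]}=e^{\theta S-b(e^\theta-1)-\theta k}\ge e^{-\theta g-\theta(4w+\gamma)-b(e^\theta-1)}.
\]
Finally, $\theta w=O(1+\sqrt{(g+b)/\rho})$.
\end{proof}

\subsection{Facts about a Single Queue}

Let $W$ and $W^k$ have the laws of $W_1(0)$ and $W_1^k(0)$. Let $X_j$ be the random walk with steps $\Poi(\mu)-1$, so that we may write $W^k=1+\max_{1\le j\le k}X_j$. The stationary queue has the classical generating function (see~\cite[Section 2.2]{CP19})
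\begin{equation}\label{eq:pgf}
\E[z^W]=\frac{1-\mu}{\psi(z)},\qquad \psi(z):=\frac{ze^{-\mu(z-1)}-1}{z-1}.
\end{equation}

\begin{lem}\label{lem:basic}
We have $\E[W]=r$, $\P[W\ge k]\le e^{-\theta(k-1)}$ and $\P[W\ne W^k]\le e^{-\Omega(k/\sigma)}$.
\end{lem}
\begin{proof}
Differentiating~\eqref{eq:pgf} gives $\E[W]=\mu(2-\mu)/(2-2\mu)=r$. The tail bound is the maximal inequality for the martingale $e^{\theta X_j}$. If $W\ne W^k$, then $X_j\ge0$ for some $j>k$. Since $e^{\theta X_j/2}$ is a supermartingale, this has probability at most $\E[e^{\theta X_k/2}]=\exp(-\frac{k\theta}2\tanh\frac\theta4)$.
\end{proof}

\begin{lem}\label{lem:tail}
Uniformly in $\rho\ge\rho_0$,
\[
\P[W=k]=\frac{(1-\mu)(e^\theta-1)}{\mu e^\theta-1}\,e^{-\theta k}\big(1+O(e^{-\Omega(k)})\big).
\]
\end{lem}
\begin{proof}
Let $\mu$ range over a compact interval $[\mu_0,1]$ with $\mu_0>0$, where $\theta=0$ at $\mu=1$. We locate the solutions of $z=e^{\mu(z-1)}$ in the disk $|z|\le e^\theta$. If $|z|\le1$ and $z\neq1$, then $|e^{\mu(z-1)}-1|<|z-1|$, so $z$ is not a solution. If $1<|z|\le e^\theta$, then $|e^{\mu(z-1)}|\le e^{\mu(|z|-1)}\le|z|$, with equality throughout only at $z=e^\theta$. Also $\psi(1)=1-\mu$. So the only zero of the entire function $\psi$ in this disk is $e^\theta$, and it is simple (also for $\mu=1$).

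The function $\psi(z)/(z-e^\theta)$ is jointly continuous in $\mu$ and $z$. By compactness, it is bounded away from zero on $|z|\le e^{\theta+c}$ for some constant $c>0$. Move the contour in Cauchy's formula for the $k$-th coefficient of~\eqref{eq:pgf} to $|z|=e^{\theta+c}$. The pole at $e^\theta$ gives the main term, which is of order $(1-\mu)e^{-\theta k}$. The remaining integral is $O((1-\mu)e^{-(\theta+c)k})$.
\end{proof}

\begin{lem}\label{lem:window}
The factor in~\eqref{eq:Gamma} satisfies $\Gamma(\mu)\asymp1+T/\sigma$, and $\Gamma(\mu+o(1/\rho))\sim\Gamma(\mu)$. If $L\to\infty$ and $\Gamma(\mu)e^{-\theta L}\to0$, then a stationary queue $y$ of rate $\mu$ satisfies
\[
p:=\P\Big[\max_{0\le t\le T}y^t\ge L\Big]=(1+o(1))\,\Gamma(\mu)e^{-\theta L}.
\]
\end{lem}
\begin{proof}
We have $1-\mu\le\beta_k\le1-\mu+k^{-1/2}$, and $\beta_k$ is $1$-Lipschitz in $\mu$. Together with~\eqref{eq:orders}, this gives the first two claims.

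The queue falls by at most one per round. Splitting according to the last time it is at least $L$,
\[
p=\P[W\ge L]+\P[W=L]\sum_{k=1}^T\gamma_k,\qquad \gamma_k:=\P[y^1,\dots,y^k<L\mid y^0=L].
\]
The ballot theorem~\cite{T67} states that $\P[X_1,\dots,X_k<0]=\E[(-X_k)^+]/k$, and this equals $\beta_k$. Started at $L$, the queue satisfies $y^j\ge L+X_j$, with equality until it is first empty. Hence $\gamma_k\le\beta_k$, and Lemma~\ref{lem:tail} gives $p\le(1+o(1))\Gamma(\mu)e^{-\theta L}=o(1)$.

Let $q$ be the probability that $X$ hits $-L$ before it is again non-negative. From $-L$, the walk stays negative forever with probability at least $1-e^{-\theta L}\ge1/2$. So $q\le2\beta_k$ for all $k$. By monotonicity, an empty queue reaches $L$ within $T$ rounds with probability at most $p$. Therefore $\beta_k-\gamma_k\le qp\le2p\beta_k$. Thus $\gamma_k=(1-o(1))\beta_k$ uniformly in $k\le T$, and Lemma~\ref{lem:tail} completes the proof.
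\end{proof}

\end{document}
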